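\documentclass[11pt]{amsart}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theo}{Theorem}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bcl}{\operatorname{bcl}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title{Interpreting classical groups and fields in homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyttinen, Lessmann and Shelah extended Hrushovski's theorem on almost orthogonal types to homogeneous model theory, up to the possible appearance of a non-classical group. We remove this proviso from the bound $n\le 3$, and from the entire statement when there are few types.
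\begin{theo}
Work in a large homogeneous model $\C$ of a stable diagram. Let $p$ be a quasiminimal type and $q$ an unbounded type over $A$. Suppose that $n\ge1$ is the largest integer such that independent $n$-tuples of realisations of $p$ stay independent over realisations of $q$.

Then $n\le3$, and $\C$ interprets a group $G$ acting on the geometry of $p$. For $n=3$ this is the action of $\PGL_2(K)$ on the projective line over an algebraically closed field $K$. If fewer than $2^{\aleph_0}$ types of finite tuples over $A$ are realised, then moreover:
\begin{itemize}
\item for $n=1$, the group $G$ is abelian and acts regularly;
\item for $n=2$, it is the affine group of an algebraically closed field.
\end{itemize}
\end{theo}
We also show that unbounded division rings of finite dimension in such a model are algebraically closed fields.
\end{abstract}

\maketitle

\section{Introduction}

Any three distinct points of a projective line can be moved to any other three by a unique projective transformation. For four points the cross-ratio stands in the way. No other group does better: by theorems of Tits~\cite{Ti} and Hall~\cite{Ha}, an infinite group cannot be sharply $4$-transitive. If a sharply $3$-transitive group has abelian two-point stabilisers, then it is $\PGL_2(K)$ for a field $K$. So a field can be recovered from two ingredients, transitivity and commutativity.

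Hrushovski~\cite{Hr} found both ingredients in stable first order theories. Let $p$ and $q$ be stationary regular types, and suppose that $n$ independent realisations of $p$ cannot be tied to realisations of $q$, while $n+1$ can. Then a definable group acts generically $n$-transitively on the geometry of $p$. It follows that $n\le3$, and that for $n=2,3$ the group is the affine or the projective group of an algebraically closed field. Commutativity comes from the theorems of Reineke~\cite{Re} and Poizat~\cite{Po} that one-dimensional connected groups are abelian.

Hyttinen, Lessmann and Shelah~\cite{HLS}, building on \cite{Hy}, carried this over to quasiminimal types in stable homogeneous models and in excellent classes. They constructed the group, but commutativity was missing. Their conclusion is therefore an alternative: either Hrushovski's description holds, or the model interprets a \emph{non-classical group}, a nonabelian group with an $\omega$-homogeneous pregeometry. In the second case they obtain no bound on $n$. They asked whether such groups can occur in their two contexts, and they raised a companion question for division rings. The same proviso appears in later work, such as \cite{HyKe} and \cite{Ka}. Pillay and Tanovi\'c~\cite{PiTa} asked the corresponding question for regular groups. Gogacz and Krupi\'nski~\cite{GoKr} reduced that question to groups with two conjugacy classes, and Haykazyan~\cite{Hay} proved commutativity when the pregeometry is locally modular.

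\emph{Homogeneous model theory}, which goes back to Shelah~\cite{Sh}, is the setting of this paper. Here the monster model is homogeneous without being saturated, and its first order theory may well be unstable. Poizat's argument produces an infinite chain of centralisers, which contradicts first order stability. Stability of a homogeneous model only forbids very long chains, and this chain lives inside a bounded set. So the argument gives nothing, and another one is needed. We prove:

\begin{theorem}\label{t:intro}
Let $\C$ be a large homogeneous model of a stable diagram $D$. Let $p,q\in S_D(A)$ be unbounded, with $p$ quasiminimal, and let $n\ge1$. Assume that
\begin{enumerate}
\item each independent $n$-tuple of realisations of $p$ is independent over $A\cup C$, for all finite $C\subseteq q(\C)$;
\item some independent $(n+1)$-tuple of realisations of $p$ is dependent over $A\cup C$, for some finite $C\subseteq q(\C)$.
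\end{enumerate}
Then $n\le 3$, and $\C$ interprets a connected group $G$ acting faithfully on the geometry $P'$ of $p$.
\begin{itemize}
\item If $n=3$, the action is that of $\PGL_2(K)$ on $\mathbb P^1(K)$, for an interpretable algebraically closed field $K$.
\end{itemize}
Suppose in addition that $\C$ realises fewer than $2^{\aleph_0}$ types of finite tuples over $A$, or that $|\bcl(A\cup X)|<2^{\aleph_0}$ for all finite $X\subseteq p(\C)$.
\begin{itemize}
\item If $n=2$, the action is that of $K^+\rtimes K^*$ on an interpretable algebraically closed field $K$.
\item If $n=1$, then $G$ is abelian and the action is regular.
\end{itemize}
\end{theorem}

The additional assumption holds when $D$ is $\omega$-stable and $A$ is countable, so it covers the uncountably categorical homogeneous classes in a countable language. It holds when $D$ is countable and $A$ is finite, which is the situation of a complete sentence of $L_{\omega_1,\omega}$. It also holds when $A$ is finite and finite sets have countable closure. In all these cases Hrushovski's conclusion is true with no exception.

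We do not know whether the additional assumption can be dropped for $n\le2$. We show that a counterexample would have to be $2$-adic, in the sense of Theorem~\ref{t:2adic}. Our method uses homogeneity over infinite sets, and it says nothing about excellent classes or about non-classical groups in the abstract.

There are four further sections. Section~\ref{s:dim} sets up dimension, generic elements and connected components. Section~\ref{s:wc} contains the main new tool. Homogeneous models satisfy a weak form of compactness, but imaginary elements need not inherit it, and the group $G$ consists of imaginaries. We show that connected subgroups always do inherit it:

\begin{theorem}\label{t:intro2}
Let $H\le G$ be connected groups of finite dimension in $\C$. Two bounded families of connected subgroups of $G$ are simultaneously conjugate under $H$ as soon as all their corresponding finite subfamilies are.
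\end{theorem}

This allows us to pass to limits of conjugations. Raising an element to odd powers transfinitely often, we can destroy all of its cycles of odd length and keep a prescribed cycle of length two. In a non-classical group all noncentral elements are conjugate, so \emph{every} one of them behaves like the resulting element. Any symmetry of order three is then fatal. In Section~\ref{s:exc} we find one in the map $x\mapsto(1-x)^{-1}$, and conclude that division rings are commutative. We also show there that a non-classical group forces $2^{\aleph_0}$ types. In Section~\ref{s:main} the symmetry is a cyclic permutation of three points, and this gives Theorem~\ref{t:intro}.

We take the construction of the group from \cite{HLS}, whose results we cite by their numbers in the arXiv version. Connected components are obtained as in stable group theory~\cite{Po}. Lemma~\ref{l:reineke} is Reineke's argument. The treatment of fields and division rings follows Macintyre~\cite{Ma} and Cherlin~\cite{Ch} up to its last step, and the identification of the action from commutativity follows the pattern of \cite{Hr} and \cite{HLS}.

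\section{Groups of finite dimension}\label{s:dim}

Throughout, $\C$ is a strongly $\bar\kappa$-homogeneous model of a stable diagram $D$, so elementary maps of size less than $\bar\kappa$ extend to automorphisms. A set is \emph{bounded} if its size is less than $\bar\kappa$. All parameter sets are bounded. We follow the usual convention that $\bar\kappa$ is large enough for power sets and bounded unions of bounded sets to be bounded. Two objects are \emph{automorphic over $X$} if some element of $\aut(\C/X)$ maps one to the other. Whether a map is elementary depends only on its finite restrictions. This gives \emph{weak compactness}:

\begin{itemize}
\item[(WC)] Two bounded sequences of elements of $\C$ are automorphic over $X$ if all their corresponding finite subsequences are.
\end{itemize}

We write $\bcl(X)$ for the set of elements of $\C$ with bounded orbit over $X$. It is a bounded set.

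Fix a \emph{quasiminimal} type $p\in S_D(A)$, that is, an unbounded type with a unique unbounded extension to each larger parameter set. Put $P=p(\C)$. For each $X\supseteq A$, bounded closure over $X$ is a pregeometry on $P$ \cite[Fact 4.2 and Lemma 4.3]{HLS}, with dimension $\dim(\cdot/X)$. Any two $m$-tuples from $P$ which are independent over $X$ are automorphic over $X$.

An \emph{imaginary} is a class of an equivalence relation on finite tuples which is invariant over a bounded set and has bounded classes. The coordinates of the tuples in the class are its \emph{representatives}. We allow imaginaries as parameters. Replacing such a parameter by all its representatives does not change bounded closure. A structure is \emph{interpretable over $B$} if its universe is a $B$-invariant set of imaginaries and its operations are $B$-invariant.

\begin{definition}
Let $B\supseteq A$. An imaginary $e$ is \emph{coordinatised over $B$} if $\bcl(Be)=\bcl(B\bar a)$ for some finite tuple $\bar a$ from $P$. We then put $\dim(e/X)=\dim(\bar a/X)$ for $X\supseteq B$.

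A set, group or ring has \emph{finite dimension} if it is interpretable over some $B$, its elements are coordinatised over $B$, and there is a finite bound on their dimensions over $B$. It is \emph{defined over $X$} if this holds with $B=X$.
\end{definition}

For example, a group whose universe is quasiminimal has dimension one, if we take its unbounded type for $p$. When we speak of subgroups, maps and actions involving sets of finite dimension, they are understood to be invariant over some bounded set. The following properties come directly from the pregeometry.

\begin{itemize}
\item[(D1)] $\dim(ee'/X)=\dim(e/X)+\dim(e'/Xe)$, and $\dim(e/X)=0$ exactly when $e$ has bounded orbit over $X$.
\item[(D2)] If $X\subseteq X'$, then $e$ is automorphic over $X$ to some $e'$ with $\dim(e'/X')=\dim(e/X)$.
\end{itemize}

For a nonempty set $Z$ defined over $X$, let $\dim Z$ be the maximum of $\dim(z/X)$ for $z\in Z$. The elements attaining it are \emph{generic in $Z$ over $X$}. By (D2), $\dim Z$ does not depend on $X$. Bijections preserve dimension, the dimension of a bounded union is the largest dimension of its members, and $\dim Z=0$ exactly when $Z$ is bounded. Applying (D1) to $g$ and $gy$ gives:

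\begin{itemize}
\item[(D3)] If $G$ acts on a set of finite dimension, then $\dim G=\dim Gy+\dim G_y$ for each point $y$.
\end{itemize}

Our first lemma provides sets over which types are stationary.

\begin{lemma}\label{l:rich}
For each $B\supseteq A$ there is a bounded $M\supseteq B$ with the following property. Let $e$ be coordinatised over $B$, let $\sigma\in\aut(\C/M)$ and let $X\supseteq M$. If
\[
\dim(e/X)=\dim(\sigma e/X)=\dim(e/B),
\]
then some $\tau\in\aut(\C/X)$ agrees with $\sigma$ on $\bcl(Be)$.
\end{lemma}

\begin{proof}
Let $m<\omega$. For finite tuples $x,x'$ from $\C$, put $x\sim_m x'$ if they have the same type over $\bcl(B\bar a)$, where $\bar a\in P^m$ is independent over $Bxx'$. The choice of $\bar a$ is irrelevant, since any two choices are automorphic over $Bxx'$. Taking $\bar a$ independent over three tuples shows that $\sim_m$ is transitive. The number $\lambda$ of types of finite tuples over $\bcl(B\bar a)$ is bounded and does not depend on $\bar a$. There are at most $\lambda$ classes, because $\bar a$ can be taken independent over any $\lambda^+$ given tuples. Let $M$ contain $B$ and a member of each class of each $\sim_m$.

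Now let $e,\sigma,X$ be as in the statement, with $X\subseteq\C$ without loss of generality. Write $\bcl(Be)=\bcl(B\bar a)$ with $\bar a\in P^m$ independent over $B$. Then $\bar a$ and $\sigma\bar a$ are independent over $X$. Given finite tuples $y$ from $\bcl(B\bar a)$ and $x$ from $X$, choose $x'\sim_m x$ in $M$. The tuples $(y,x)$, $(y,x')$, $(\sigma y,x')$ and $(\sigma y,x)$ all have the same type. So the union of $\sigma\restriction\bcl(Be)$ and the identity on $X$ is elementary, and it extends to an automorphism.
\end{proof}

We call such a set $M$ \emph{rich over $B$}. Bounded supersets of $M$ are again rich over $B$.

\begin{definition}
A group of finite dimension is \emph{connected} if, for each $X$ over which it is defined, its generic elements over $X$ are all automorphic over $X$.
\end{definition}

By (D2) it is enough to check this for all sufficiently large $X$. Finite products of connected groups are connected. In a connected group, a subgroup of full dimension contains all generic elements over a suitable set, and every element is a product of two of these. Hence \emph{proper subgroups of a connected group have smaller dimension}.

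\begin{lemma}\label{l:conn}
A group $G$ of finite dimension has a unique connected subgroup $G^0$ of dimension $\dim G$. It is normal, has bounded index, and is defined over any set over which $G$ is.
\end{lemma}

\begin{proof}
Let $G$ be defined over $B$ and let $M$ be rich over $B$. Let $\mathcal T$ be the bounded set of $\aut(\C/M)$-orbits of elements generic over $M$. For $g\in G$ and $r\in\mathcal T$, let $g\cdot r$ be the orbit of $gx$, where $x\in r$ is generic over $Mg$. By Lemma~\ref{l:rich} this is well defined. It is a left action of $G$, and it commutes with the right action defined in the same way.

Let $S$ be the stabiliser of some $r\in\mathcal T$ under the left action. It is $M$-invariant and has bounded index, so $\dim S=\dim G$. Take $x,y\in r$ with $(x,y)$ generic in $G\times G$ over $M$. Then $s=yx^{-1}$ is generic and lies in $S$. Its orbit $r'=r\cdot x^{-1}$ is fixed by $S$. If $u\in S$ is generic over $Ms$, then the orbit of $u$ is $(us^{-1})\cdot r'=r'$. By (D2), all elements of $S$ generic over $M$ therefore lie in $r'$. So $S$ is connected, by Lemma~\ref{l:rich}.

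If $T\le G$ is connected of dimension $\dim G$, then $T\cap S$ has bounded index in $T$ and so has the same dimension. Hence $T=T\cap S=S$. Normality and invariance follow from uniqueness.
\end{proof}

\section{Weak compactness for connected subgroups}\label{s:wc}

Property (WC) fails for imaginaries. For instance, $\mathbb Z$ with its successor function is homogeneous, and congruence modulo $m$ is an invariant relation. Any two coherent sequences of residue classes are automorphic on finite subsequences, but one may have a common point and the other none.

To get around this we attach to a connected subgroup $L$ a set of real elements, whose type depends only on $L$.

Let $G$ be a connected group defined over $B$, and let $M$ be rich over $B$. For $g\in G$ put
\[
K(g)=\bcl(Bg)\subseteq\C .
\]
Let $L\le G$ be connected and defined over $X\supseteq M$. A pair $(g,h)$ is an \emph{$L$-edge over $X$} if $(g,g^{-1}h)$ is generic in $G\times L$ over $X$. Any two such edges are automorphic over $X$. If $(g,h)$ is an edge, then so is $(h,g)$.

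\begin{lemma}\label{l:edge}
Let $(g,h)$ be an $L$-edge over $X$. Suppose that $\gamma\in\aut(\C/M)$ satisfies $\gamma X=X$ and $\gamma L=L$. Then some automorphism of $\C$ agrees with $\gamma$ on $X$ and fixes $K(g)\cup K(h)$ pointwise.
\end{lemma}

\begin{proof}
We define an obstruction, and then use a triangle of edges to see that it vanishes.

Let $\Gamma_g$ be the group of permutations of $K(g)$ induced by $\aut(\C/Mg)$. Let $\Xi_{gh}\le\Gamma_g\times\Gamma_h$ be the image of $\aut(\C/Xgh)$. As $g$ is generic over $X\cup\{g^{-1}h\}$, Lemma~\ref{l:rich} shows that $\Xi_{gh}$ projects onto $\Gamma_g$. By symmetry it projects onto $\Gamma_h$. Hence
\[
N_g=\{\alpha\in\Gamma_g:(\alpha,1)\in\Xi_{gh}\}
\]
is normal in $\Gamma_g$. It does not depend on $h$. Indeed, two edges starting at $g$ are automorphic over $Xg$, so the resulting subgroups are conjugate in $\Gamma_g$. Put $Q_g=\Gamma_g/N_g$. By Goursat's lemma, $\Xi_{gh}$ is the full preimage of the graph of an isomorphism
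\[
\varphi_{gh}:Q_g\to Q_h .
\]

Call an automorphism a \emph{lift} for $(g,h)$ if it agrees with $\gamma$ on $X$ and fixes $g$ and $h$. Lifts exist, since $(\gamma g,\gamma h)$ is again an $L$-edge over $X$. A lift induces elements $\alpha\in Q_g$ and $\beta\in Q_h$. It normalises $\aut(\C/Xgh)$, so
\[
\varphi_{gh}(\alpha\xi\alpha^{-1})=\beta\varphi_{gh}(\xi)\beta^{-1}\qquad\text{for all }\xi\in Q_g.
\]
Thus $\beta=\varphi_{gh}(\alpha)\,\theta$ with $\theta$ central in $Q_h$. Two lifts differ by an element of $\aut(\C/Xgh)$, so they give the same $\theta$.

Nor does $\theta$ depend on $g$. If $(g',h)$ is another edge, take $\rho\in\aut(\C/Xh)$ with $\rho g=g'$. Conjugation by $\rho$ takes lifts for $(g,h)$ to lifts for $(g',h)$. It acts on $Q_h$ as an inner automorphism, so it fixes $\theta$. We may therefore write $\theta=\theta_h$.

Now put $k=g^{-1}h$, choose $k'$ generic in $L$ over $Xgh$, and let $l=hk'$. Then $(g,h)$, $(h,l)$ and $(g,l)$ are edges. By Lemma~\ref{l:rich}, each element of $\Gamma_g$ is induced by an automorphism over $Xkk'$, and this automorphism fixes $g$, $h$ and $l$. Hence
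\[
\varphi_{gl}=\varphi_{hl}\circ\varphi_{gh}.
\]
Since $G\times L\times L$ is connected, some automorphism agrees with $\gamma$ on $X$ and fixes $g,k,k'$. It is a lift for all three edges. Let it induce $\alpha\in Q_g$, $\beta\in Q_h$ and $\delta\in Q_l$. Then
\[
\varphi_{gl}(\alpha)\,\theta_l=\delta=\varphi_{hl}(\beta)\,\theta_l=\varphi_{gl}(\alpha)\,\varphi_{hl}(\theta_h)\,\theta_l .
\]
So $\theta_h=1$. This means that our lift acts on $K(g)\cup K(h)$ like some $\rho\in\aut(\C/Xgh)$. Composing it with $\rho^{-1}$ gives the required automorphism.
\end{proof}

We can now prove Theorem~\ref{t:intro2}. We write $L^c=c^{-1}Lc$.

\begin{theorem}\label{t:wc}
Let $H\le G$ be connected groups of finite dimension. Let $L_i$ and $L_i'$ be connected subgroups of $G$, for $i$ in a bounded set $I$. Suppose that for each finite $F\subseteq I$ there is $c_F\in H$ with $L_i^{c_F}=L_i'$ for all $i\in F$. Then there is $c\in H$ with $L_i^c=L_i'$ for all $i\in I$.
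\end{theorem}

\begin{proof}
We may assume that each pair $(L_i,L_i')$ occurs for infinitely many indices. Let $B$ be a set over which all our groups are defined, containing representatives of all the $c_F$. Let $M$ be rich over $B$ and let $t$ be generic in $H$ over $M$. Since $c_Ft$ is generic too, there is $\sigma_F\in\aut(\C/M)$ with $\sigma_F(t)=c_Ft$. Then
\[
\sigma_F(L_i^t)=(L_i')^t\qquad\text{for } i\in F.
\]
Write $\sigma_i$ for $\sigma_{\{i\}}$. Choose a bounded $X\supseteq M$ which is rich over $Bt$ and closed under all the $\sigma_F^{\pm1}$.

Well-order $I$. Inductively choose an $L_i^t$-edge $e_i=(g_i,h_i)$ over $X\cup\{e_j:j<i\}$, and let $Y_i$ enumerate $K(g_i)\cup K(h_i)$. The pair $\sigma_i(e_i)$ is an $(L_i')^t$-edge over $X$. By (D2) we can inductively choose $(e_i',Y_i')$, automorphic over $X$ to $\sigma_i(e_i,Y_i)$, so that $e_i'=(g_i',h_i')$ is an $(L_i')^t$-edge over $X\cup\{e_j':j<i\}$.

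We claim that $(Y_i)_{i\in F}$ and $(Y_i')_{i\in F}$ are automorphic over $M$, for each finite $F\subseteq I$. For $i\in F$, the automorphism $\gamma=\sigma_i^{-1}\sigma_F$ fixes $M$ pointwise and preserves $X$ and $L_i^t$. Let $\gamma'$ be given by Lemma~\ref{l:edge} for $\gamma$ and $e_i$. Then $\sigma_i\gamma'\sigma_F^{-1}$ fixes $X$ pointwise and sends $\sigma_F(Y_i)$ to $\sigma_i(Y_i)$. So $\sigma_F(Y_i)$ and $Y_i'$ are automorphic over $X$, for each $i\in F$ separately.

In both sequences $(\sigma_Fe_i)_{i\in F}$ and $(e_i')_{i\in F}$, each term is an edge over $X$ together with the earlier terms. So it has the same dimension over that set as over $Bt$. Also $Y_i\subseteq\bcl(Bte_i)$. As $X$ is rich over $Bt$, we can apply Lemma~\ref{l:rich} to one index after another. It shows that $(\sigma_FY_i)_{i\in F}$ and $(Y_i')_{i\in F}$ are automorphic over $X$. Since $\sigma_F$ fixes $M$, the claim follows.

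The $Y_i$ consist of elements of $\C$, so (WC) gives $\sigma\in\aut(\C/M)$ with $\sigma Y_i=Y_i'$ for all $i\in I$. In particular $\sigma e_i=e_i'$. Put $t'=\sigma t\in H$, and fix $i$. For each $j$ with $(L_j,L_j')=(L_i,L_i')$, the element
\[
k_j=(g_j')^{-1}h_j'=\sigma(g_j^{-1}h_j)
\]
lies in $\sigma(L_i^t)=L_i^{t'}$. These $k_j$ form an infinite sequence of generic elements of $(L_i')^t$, independent over $X$. As $\dim(t'/X)$ is finite, (D1) shows that one of them is still generic over $Xt'$. So $L_i^{t'}\cap(L_i')^t$ has dimension $\dim L_i'=\dim L_i$. Both groups are connected, so they are equal. Thus $c=t't^{-1}$ works for every $i$.
\end{proof}

\begin{definition}
An action of a group $H$ on a set $Y$ is \emph{weakly compact} if the following holds: a map from a bounded subset of $Y$ into $Y$ is induced by an element of $H$ whenever all its finite restrictions are.
\end{definition}

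\begin{corollary}\label{c:wc}
Let $H$ be a connected group of finite dimension.
\begin{enumerate}
\item The action of $H/Z(H)$ on itself by conjugation is weakly compact.
\item Let $G\ge H$ be a connected group acting on a set $Y$ of finite dimension. If $y\mapsto G_y^0$ is injective, then the action of $H$ on $Y$ is weakly compact.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $L_x=\{(u,u^x):u\in H\}$ for $x\in H$. This is a connected subgroup of $H\times H$. We have $L_x=L_{x'}$ exactly when $xZ(H)=x'Z(H)$, and $L_x^{(c,c)}=L_{x^c}$. Apply Theorem~\ref{t:wc} to the diagonal subgroup of $H\times H$. For (2), apply it to the subgroups $G_y^0$, using $G_{cy}^0=cG_y^0c^{-1}$.
\end{proof}

The next lemma is our main use of weak compactness. An \emph{odd cycle} of a permutation is a cycle of finite odd length greater than one.

\begin{lemma}\label{l:odd}
Suppose that $H$ acts weakly compactly on $Y$. Let $f$ be a permutation of a finite subset of $Y$ with $f^2=1$, and let $T$ be the set of elements of $H$ extending $f$. Assume that $T$ is nonempty and bounded, and that each element of $T$ has a bounded set of fixed points. Then some element of $T$ has no odd cycles.
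\end{lemma}

\begin{proof}
The set $Y_0$ of points fixed by at least one element of $T$ is bounded. Consider the sets $F\subseteq Y_0$ which are fixed pointwise by some element of $T$. By weak compactness they are closed under unions of chains. Let $F$ be maximal among them, and let $h\in T$ fix $F$ pointwise. Suppose that $y$ lies on an odd cycle of $h$, of length $m$. Then $y\notin F$. But $h^m\in T$ since $m$ is odd, and $h^m$ fixes $F\cup\{y\}$ pointwise. This contradicts maximality.
\end{proof}

\section{Groups and division rings with bounded centralisers}\label{s:exc}

\begin{definition}
A group of finite dimension is \emph{exceptional} if it is connected and nonabelian, and each of its noncentral elements has a bounded centraliser.
\end{definition}

Every nonabelian connected group of dimension one is exceptional, since its proper subgroups are bounded. The non-classical alternative in the homogeneous case of \cite{HLS} arises from such a group. We write $\bar H=H/Z(H)$.

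\begin{lemma}\label{l:reineke}
Let $H$ be exceptional. Then $Z(H)$ is bounded and all noncentral elements of $H$ are conjugate. The group $\bar H$ is torsion-free, and its nontrivial elements have bounded centralisers.
\end{lemma}

\begin{proof}
A bounded connected group is trivial, so $H$ is unbounded. The centre lies in the centraliser of a noncentral element, so it is bounded. By (D3), each noncentral conjugacy class has dimension $\dim H$. By connectedness, any two such classes meet.

If $\bar H$ has torsion, then all its nontrivial elements have the same prime order $\ell$. If $\ell=2$, then $\bar H$ is abelian with two conjugacy classes, so it is finite, which is false. If $\ell$ is odd, take $x\ne1$ and $s$ with $x^s=x^{-1}$. Then $s^\ell=1$ gives $x=x^{-1}$, which is also false.

Finally, for noncentral $x\in H$, the set of $u$ with $x^u\in xZ(H)$ is a union of boundedly many cosets of $C_H(x)$.
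\end{proof}

\begin{theorem}\label{t:2adic}
Let $H$ be an exceptional group defined over $B$. Let $x\in\bar H$ be nontrivial, and take centralisers in $\bar H$.
\begin{enumerate}
\item $C(x^m)=C(x)$ for all odd $m$, whereas $C(x^2)\neq C(x)$.
\item For each $2$-adic integer $\alpha$ there is $u_\alpha\in C(x)$ which, for every $k<\omega$, acts on $C(x^{2^k})$ like $x^m$, where $m\equiv\alpha \pmod{2^k}$.
\item At least $2^{\aleph_0}$ types of finite tuples over $B$ are realised in $\C$. Also $|\bcl(B\tilde x)|\ge2^{\aleph_0}$ for each preimage $\tilde x\in H$ of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $a\in\bar H$ be nontrivial and let $T=\{s\in\bar H:a^s=a^{-1}\}$. This is the set of elements which interchange $a$ and $a^{-1}$ under conjugation. It is a coset of $C(a)$, so it is bounded, and it does not contain $1$. By Corollary~\ref{c:wc} and Lemma~\ref{l:odd}, some $s\in T$ has no odd cycles on $\bar H$. This says that $C(s^m)=C(s)$ for odd $m$. On the other hand $a\in C(s^2)\setminus C(s)$. Since $x$ is conjugate to $s$, it has the same properties.

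(2) The groups $C(x^{2^k})$ form an increasing chain of bounded sets. The prescription defines a map on their union, and each finite restriction of this map is conjugation by a power of $x$. By Corollary~\ref{c:wc} it is conjugation by some $u_\alpha$. It fixes $x$, so $u_\alpha\in C(x)$.

(3) By (1), for each $k$ there is $y\in C(x^{2^{k+1}})\setminus C(x^{2^k})$. The orbit of $y$ under conjugation by $x$ has exactly $2^{k+1}$ elements. So $y^{u_\alpha}$ determines $\alpha$ modulo $2^{k+1}$. Hence no automorphism of the group $\bar H$ sends $(x,u_\alpha)$ to $(x,u_\beta)$ for $\alpha\ne\beta$. Tuples representing these pairs therefore have distinct types over $B$. Moreover the $u_\alpha$ are distinct, and the preimage of $C(x)$ in $H$ is a bounded set invariant over $B\tilde x$. So their preimages have representatives in $\bcl(B\tilde x)$.
\end{proof}

We obtain Reineke's theorem for homogeneous models with few types.

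\begin{corollary}\label{c:abelian}
Suppose that fewer than $2^{\aleph_0}$ types of finite tuples over $B$ are realised in $\C$. Then every unbounded group of finite dimension defined over $B$ has an unbounded abelian subgroup. In particular, connected groups of dimension one defined over $B$ are abelian.
\end{corollary}

\begin{proof}
Among the unbounded subgroups defined over a finite extension of $B$, take one of least dimension. By Lemma~\ref{l:conn} we may take it connected. If it is not abelian, then it is exceptional by minimality, and this contradicts Theorem~\ref{t:2adic}(3).
\end{proof}

For division rings no assumption on the number of types is needed. The next theorem shows that the noncommutative division rings asked for in \cite[Question 2.16]{HLS} cannot come from a quasiminimal type in a stable homogeneous model.

\begin{theorem}\label{t:div}
Every unbounded division ring of finite dimension in $\C$ is an algebraically closed field.
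\end{theorem}

\begin{proof}
Let $R$ be such a ring. The connected component of its additive group is preserved by multiplication by nonzero elements. So it is a nonzero ideal, and $R^+$ is connected. The group $R^*$ has the same generic elements, so it is connected too.

Suppose first that $R$ is commutative. A finite extension $K$ of $R$ again has finite dimension, so $K^+$ and $K^*$ are connected. The endomorphisms $x\mapsto x^m$ of $K^*$ have finite kernels, and so does $x\mapsto x^\ell-x$ on $K^+$ in characteristic $\ell>0$. By (D3) they are onto. Thus every finite extension of $R$ is perfect and has no Kummer or Artin--Schreier extensions. As in \cite{Ma}, it follows that $R$ is algebraically closed.

Now suppose that $R$ is noncommutative, of least possible dimension, and let $Z$ be its centre. Assume that some noncentral element has an unbounded centraliser $C$. Then $\dim C<\dim R$, so $C$ is commutative. If $k$ elements of $R$ are linearly independent over $C$, then $k\dim C\le\dim R$. So $R$ is a finite-dimensional vector space over $C$, and it embeds in a matrix ring over $C$. A division ring satisfying a polynomial identity is finite-dimensional over its centre~\cite{Kap}. Hence $Z$ is unbounded, so it is algebraically closed, and so $R=Z$. This contradiction shows that $R^*$ is exceptional.

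Let $a\in R$ be noncentral. Then $(1-a)^{-1}$ is noncentral too, so it equals $a^s$ for some $s\in R^*$. The map $y\mapsto(1-y)^{-1}$ has order three and commutes with conjugation. So $s^3$ commutes with $a$. By Theorem~\ref{t:2adic}(1), $s$ commutes with $a$ modulo $Z^*$. Thus $(1-a)^{-1}=za$ for some $z\in Z^*$, and $a$ is a root of $zX(1-X)-1$. By Lemma~\ref{l:reineke}, the powers $a,a^2,a^3,\dots$ are distinct and conjugate to $a$. So this quadratic polynomial has infinitely many roots in the field $Z(a)$, which is absurd.
\end{proof}

\section{Groups acting on the geometry}\label{s:main}

For the rest of the paper we assume:

\begin{hypothesis}\label{h:main}
The types $p,q\in S_D(A)$ and the integer $n\ge1$ are as in Theorem~\ref{t:intro}, and conditions (1) and (2) of that theorem hold.
\end{hypothesis}

The geometry $P'$ is the quotient of $P$ by the relation $\bcl(Ax)=\bcl(Ay)$. Its elements are called \emph{points}, and independence is over $A$ unless we say otherwise. Any two distinct points are independent. Let $G^*$ be the group of permutations of $P'$ induced by the automorphisms which fix $A\cup q(\C)$ pointwise. Its elements preserve independence.

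\begin{fact}[{\cite[Section 4, especially 4.9, 4.13 and 4.18]{HLS}}]\label{f:hls}
\leavevmode
\begin{enumerate}
\item $G^*$ is transitive on independent $n$-tuples of points.
\item If $\bar x$ is an $(n+1)$-tuple of points and $g\in G^*$, then $\dim(\bar x,g\bar x/A)<2n+2$.
\item Only the identity of $G^*$ fixes $n+1$ independent points.
\item Let $\bar b$ be an independent $(n+1)$-tuple of points, and let $B$ consist of $A$ and a realisation of $p$ from each of these points. Then $g\mapsto g\bar b$ interprets $G^*$ and its action over $B$.
\end{enumerate}
\end{fact}

Fix such a set $B$. By (2) and (4), $G^*$ has finite dimension, at most $n$. By (1) and (D3) its dimension is exactly $n$. We let
\[
G=(G^*)^0 .
\]
Let $\bar a$ be an independent $k$-tuple of points, with $k\le n$. By (D3), the stabiliser $G^*_{\bar a}$ has dimension $n-k$. Its connected component is $G_{\bar a}^0$. We check that
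\begin{equation}\tag{$*$}
G_{\bar a}^0\text{ is transitive on the $(n-k)$-tuples independent over }A\bar a .
\end{equation}
Indeed, it has boundedly many orbits on these tuples, and they are permuted transitively by $G^*_{\bar a}$. So each orbit has dimension $n-k$. If two orbits are defined over $X$, then both contain every tuple independent over $X$, so they coincide.

For an independent $(n-1)$-tuple $\bar a$ we put
\[
H_{\bar a}=G^0_{\bar a}.
\]
These are connected groups of dimension one. By $(*)$ they are all conjugate in $G$.

\begin{lemma}\label{l:basic}
Let $g\in G$.
\begin{enumerate}
\item If $g\neq1$, then $g$ has a bounded set of fixed points.
\item If a nontrivial power of $g$ fixes $n$ independent points, then $g$ is conjugate in $G$ to an element generic over $B$.
\item If $g$ is generic in $G$ over $B$, then for some $\bar a$ it is generic in $H_{\bar a}$ over $B\bar a$.
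\end{enumerate}
Now let $(\bar a,c)$ be an independent $n$-tuple, and suppose that $g$ fixes $c$.
\begin{enumerate}
\item[(4)] If $g$ centralises $H_{\bar a}$, then $g=1$.
\item[(5)] If $g$ has order two and normalises $H_{\bar a}$, then $H_{\bar a}$ is abelian and $g$ acts on it by inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact~\ref{f:hls}(3), the fixed points lie in the closure of at most $n$ points.

(2) After conjugating, we may assume by $(*)$ that the $n$ points are independent over $B$. By (1) they are bounded over $Bg$. Hence $\dim(g/B)\ge n$.

(3) Take $\bar a$ independent over $B$, and $h$ generic in $H_{\bar a}$ over $B\bar a$. By (1), $\bar a$ is bounded over $Bh$. So $\dim(h/B)=\dim(\bar ah/B)=n$. As $G$ is connected, $g$ is automorphic to $h$ over $B$.

(4) The element $g$ fixes the orbit $H_{\bar a}c$ pointwise. By $(*)$ this orbit contains $n+1$ independent points.

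(5) Write $H=H_{\bar a}$. By (4), $C_H(g)$ is a proper subgroup of $H$, so it is bounded. By (D3), the set $\{u^{-1}u^g:u\in H\}$ has dimension one. Its elements are inverted by $g$, so $g$ inverts every element of $H$ generic over $B\bar ag$. If $(u,v)$ is a generic pair over this set, then $g$ inverts $u$, $v$ and $uv$, so $uv=vu$. Thus $C_H(u)$ contains a generic element and equals $H$. Then $Z(H)$ contains a generic element and equals $H$. The elements inverted by $g$ now form a subgroup, which must again be $H$.
\end{proof}

We need one lemma about abstract groups. The first half of its proof is a classical computation with splitting automorphisms of order three.

\begin{lemma}\label{l:s3}
Let $\pi:N\to S_3$ be a surjective homomorphism. Suppose that every preimage of a $3$-cycle has order three. Then every transposition has a preimage of order two.
\end{lemma}

\begin{proof}
Let $y\in\ker\pi$ and let $g$ be a preimage of a $3$-cycle. From $g^3=(yg^{-1})^3=1$ we get
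\[
y\,y^g\,y^{g^2}=1 .
\]
The same identity for $y^{-1}$ gives $y^{g^2}y^g\,y=1$, so $y$ commutes with $y^g$. For $z\in\ker\pi$ we have $y^z=(y^{gz}y^{g^2z})^{-1}$, and $gz$ and $g^2z$ are preimages of $3$-cycles. So $y$ commutes with all its conjugates under $\pi^{-1}(A_3)$.

Let $\sigma$ be a preimage of the given transposition and put $y=\sigma^2$. Since $\sigma$ centralises $y$, all conjugates of $y$ in $N$ are conjugates under $\pi^{-1}(A_3)$. They therefore generate an abelian normal subgroup $V\le\ker\pi$. Let $\tau$ be a conjugate of $\sigma$ lying over a different transposition, and put $g=\sigma^{-1}\tau$. It is a preimage of a $3$-cycle. Modulo $V$, both $\sigma$ and $\tau$ are involutions, so $g^\sigma\in g^{-1}V$. Hence
\[
(y^g)^\sigma=y^{g^\sigma}=y^{g^{-1}}=y^{g^2},
\qquad\text{and so}\qquad
(\sigma y^g)^2=y\,y^{g^2}y^g=1 .
\]
The element $\sigma y^g$ lies over the same transposition as $\sigma$.
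\end{proof}

\begin{proposition}\label{p:abelian}
If $n\ge3$, then the groups $H_{\bar a}$ are abelian.
\end{proposition}

\begin{proof}
Suppose not, so that they are exceptional. By Lemma~\ref{l:reineke}, their noncentral elements make up a single conjugacy class $\mathcal O$ of $G$. A generic element of $H_{\bar a}$ is noncentral in it. So Lemma~\ref{l:basic}(2) and (3) give:
\begin{equation}\tag{$**$}
\text{if a nontrivial power of $g\in G$ fixes $n$ independent points, then }g\in\mathcal O .
\end{equation}

Fix an independent $n$-tuple $(\bar e,a,b,c)$ and put $H=H_{\bar eab}$. Let $N$ be the group of elements of $G$ which fix $\bar e$ and permute $\{a,b,c\}$. By $(*)$ it maps onto $S_3$. Let $\sigma\in N$ be any element which interchanges $a$ and $b$. It fixes $c$ and normalises $H$. So by Lemma~\ref{l:basic}(5),
\[
\sigma^2\neq1 .
\]
By $(**)$, both $\sigma$ and $\sigma^2$ lie in $\mathcal O$. Hence every element of $\mathcal O$ has a cycle of length two on $P'$, and also fixes $n$ independent points.

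Take a noncentral $x\in H$. It interchanges two distinct points $y,y'$, and it fixes a point $c'$ independent from $\bar eab$. Let $T$ be the set of elements of $H$ which interchange $y,y'$ and fix $c'$. It is bounded, as it lies in the stabiliser of $n$ independent points. Its elements are nontrivial. So they have bounded sets of fixed points, and by Lemma~\ref{l:basic}(4) they are noncentral in $H$. Thus $T\subseteq\mathcal O$.

For any point $z$, the group $G_z^0$ is transitive on $P'\setminus\{z\}$ by $(*)$. So $z$ is its only fixed point, and $z\mapsto G_z^0$ is injective. By Corollary~\ref{c:wc}, $H$ acts weakly compactly on $P'$. Lemma~\ref{l:odd} now gives an element of $T$ without odd cycles. Therefore no element of $\mathcal O$ has an odd cycle on $P'$.

If $g\in N$ permutes $a,b,c$ cyclically, then $g\notin\mathcal O$, so $g^3=1$ by $(**)$. By Lemma~\ref{l:s3}, some $\sigma\in N$ interchanging $a$ and $b$ has order two. We saw above that this is impossible.
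\end{proof}

It remains to identify the action once commutativity is known. We use the following classical result.

\begin{fact}[{see \cite{KKP}}]\label{f:kkp}
A $2$-transitive permutation group with abelian point stabilisers is the group of all maps $x\mapsto ax+b$, $a\ne0$, of a field.
\end{fact}

\begin{proposition}\label{p:classical}
Suppose that the groups $H_{\bar a}$ are abelian. Then $n\le3$. If $n=1$, then $G$ is abelian and acts regularly on $P'$. If $n=2$ or $n=3$, the action is that of $K^+\rtimes K^*$ on $K$ or of $\PGL_2(K)$ on $\mathbb P^1(K)$ respectively, where $K$ is an interpretable algebraically closed field.
\end{proposition}

\begin{proof}
Suppose that a nontrivial element of $G$ fixes $n$ independent points. By Lemma~\ref{l:basic}(2) and (3), so does a nontrivial element $h$ of some $H_{\bar a}$. One of these points is independent from $\bar a$, and $h$ centralises $H_{\bar a}$. This contradicts Lemma~\ref{l:basic}(4). So $G$ is sharply transitive on independent $n$-tuples. By $(*)$ it follows that $G_{\bar a}=H_{\bar a}$ for each independent $(n-1)$-tuple $\bar a$. This settles the case $n=1$.

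If $n=2$, then Fact~\ref{f:kkp} identifies $P'$ with a field $K$ and $G$ with its affine group. Once the points $0$ and $1$ are named, multiplication is given by the action of $G_0$, and addition by the identity together with the elements of $G$ without fixed points. So $K$ is interpretable, of dimension one. By Theorem~\ref{t:div} it is algebraically closed.

Let $n\ge3$ and let $(\bar a,c)$ be an independent $n$-tuple. At most one involution of $G$ fixes $c$ and normalises $H_{\bar a}$. Indeed, by Lemma~\ref{l:basic}(5) the product of two of them centralises $H_{\bar a}$, so it is trivial by Lemma~\ref{l:basic}(4). By sharp transitivity, each transposition of the entries of $\bar a$ is induced by such an involution. Hence $n-1\le2$, so $n=3$.

Write $\bar a=(a,b)$, and let $b'\ne a$ be a point in the closure of $\{a,b\}$. The orbit $H_{ab}b'$ lies in this closure, so it is bounded. By (D3) and connectedness, $H_{ab}$ fixes $b'$, so $H_{ab}=H_{ab'}$. The involution which fixes $c$ and interchanges $a$ and $b'$ therefore normalises $H_{ab}$. By uniqueness it also interchanges $a$ and $b$, so $b'=b$. Thus any three distinct points are independent, and $G$ is sharply $3$-transitive on $P'$.

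Fix a point $\infty$. As in the case $n=2$, the stabiliser $G_\infty$ acts on $P'\setminus\{\infty\}$ as the affine group of an interpretable algebraically closed field $K$. Here $H_{0\infty}$ acts as $K^*$. The involution which fixes $1$ and interchanges $0$ and $\infty$ inverts $H_{0\infty}$, so it acts by $x\mapsto x^{-1}$. Hence $G$ contains $\PGL_2(K)$. Both groups are sharply $3$-transitive, so they are equal.
\end{proof}

The main theorem now follows. We state it in a form which also records what happens in the remaining case.

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:main}. Then $n\le3$, and one of the following holds.
\begin{enumerate}
\item The action of $G$ on $P'$ is a regular action of an abelian group ($n=1$), the affine action on an interpretable algebraically closed field ($n=2$), or the projective action over such a field ($n=3$).
\item We have $n\le2$, and the groups $H_{\bar a}$ are exceptional, with the $2$-adic structure described in Theorem~\ref{t:2adic}. In this case $\C$ realises at least $2^{\aleph_0}$ types of finite tuples over $A$, and $|\bcl(A\cup X)|\ge2^{\aleph_0}$ for some finite $X\subseteq P$.
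\end{enumerate}
In particular, Theorem~\ref{t:intro} holds.
\end{theorem}

\begin{proof}
If the groups $H_{\bar a}$ are abelian, apply Proposition~\ref{p:classical}. Otherwise they are exceptional, and $n\le2$ by Proposition~\ref{p:abelian}. Choose $\bar a$ among the entries of $\bar b$. Then $H_{\bar a}$ is defined over $B$, by Lemma~\ref{l:conn}. The set $B$ is obtained from $A$ by adding finitely many elements of $P$, and each element of $G$ is represented by a finite tuple from $P$. So (2) follows from Theorem~\ref{t:2adic}.
\end{proof}

\begin{remark}
The second case leads to a problem in pure group theory. Let $H$ be exceptional and defined over $B$, and let $x\in H$ be noncentral. Let $O$ be the image in $\bar H$ of the group of elements of $H$ bounded over $Bx$. It is an infinite bounded group. Any element of $\bar H$ conjugating one nontrivial element of $O$ to another lies in $O$, because centralisers are bounded. So $O$ has exactly two conjugacy classes. By Corollary~\ref{c:wc}, every partial map of $O$ whose finite restrictions are conjugations is itself a conjugation.
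\end{remark}

\begin{question}
Does an infinite group with these two properties exist? If not, then the second case of Theorem~\ref{t:main} never occurs.
\end{question}

\end{document}
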